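\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Ohat}{\widehat{\mathcal O}}
\newcommand{\Phihat}{\widehat{\Phi}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
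\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\renewcommand{\baselinestretch}{1.1}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{The Cassels pairing in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fisher, Schaefer and Stoll showed that Cassels' product of Hilbert symbols
computes the Cassels-Tate pairing between the $m$-Selmer and $2$-Selmer groups
of an elliptic curve over a number field. We prove a formula of this kind over
global fields of characteristic~$p$, for every abelian variety and with $2$
replaced by any power of~$p$. It is a closed formula, in that no conic or norm
equation has to be solved. For elliptic curves whose $j$-invariant is not a
$p$th power we also prove an explicit reciprocity law for the local pairing.
\end{abstract}

\maketitle

\section{Introduction}
\label{Intro}

Let $E$ be an elliptic curve over a number field $K$. In \cite{FSS}, Fisher,
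Schaefer and Stoll proved that the Cassels-Tate pairing of $a\in S^m(K,E)$ with
$a'\in S^2(K,E)$ equals the product of Hilbert symbols $\prod_v (f(P_v),M)$
introduced by Cassels \cite{Ca2} and Swinnerton-Dyer. Here the $P_v$ are local
points on the torsor $C$ of $a$, the element $M$ of the \'etale algebra of
$E[2]\setminus 0$ represents $a'$, and $f$ is a function on $C$, which for $m=2$
is found by solving conics. They remarked that their local computation is special
to $2$-torsion, and asked for a version for $n$-torsion.

In this article $K$ is a global field of characteristic $p$ and $n$ is any power
of $p$. Cassels' definition does not apply here, even for $n=2$, since $E$ usually
has no non-zero separable $p$-torsion point. We define a replacement
\[ \langle a,a'\rangle_{\rm Cas}=\sum_v [M,f(P_v))_{L_v} \]
using Artin-Schreier-Witt symbols in an \'etale algebra $L$. We prove that it
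equals the Cassels-Tate pairing on $S^m(K,A)\times S^n(K,A^\vee)$ for every
abelian variety $A$ and every~$m$. Nothing is assumed about the $p$-rank or the
torsion points of $A$, or about divisibility in the Weil-Ch\^atelet group.

That \emph{some} sum of symbols computes the pairing follows from
Teichm\"uller's theorem on $p$-algebras \cite[\S9.1]{GS}. Our point is that $M$
and $f$ can be written down from any separable points on the two torsors. So the
global step in Cassels' method disappears, and only the local points have to be
found.

For an elliptic curve with $j\notin K^p$ we go further. We construct an embedding
$\mu$ of the flat cohomology group $H^1_{\rm fl}(K,E[n])$ in a ring of Witt
vectors, and show that the local pairing of $\eta$ and $\eta'$ is essentially the
single symbol $[\mu(\eta)\mu(\eta'),q)$, where $q$ is the Serre-Tate parameter.
For these curves and these $n$, this answers the characteristic $p$ form of the
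question in \cite{FSS}. It gives a second formula for the Cassels-Tate pairing in
which, as in Cassels' formula, $a'$ enters only through its image under the
descent map.

In Section~\ref{defns} we recall the homogeneous space definition of the pairing,
and show that it agrees up to sign with the definition by flat duality.
Section~\ref{Cas} defines $\langle~,~\rangle_{\rm Cas}$. In Section~\ref{identity}
we prove an identity in the Brauer group of a torsor over any field of
characteristic $p$, and show that there is no such identity when $n$ is not a
power of $p$. Section~\ref{local} treats the local pairing on an elliptic curve.
The main theorem is deduced in Section~\ref{mainsection}.

Over number fields, Fisher and Newton \cite{FN} extended \cite{FSS} to odd primes
$n$, and Fisher and Yan \cite{FY} treated $2$-Selmer groups of genus~$2$
Jacobians. In characteristic $p$ the closest work is that of Shukla \cite{Sh}.
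For an ordinary elliptic curve with a rational point of order $p$, he computes the
pairing on the Selmer group of the Verschiebung as a sum of Artin-Schreier
symbols. For $p=2$ his formula uses the solution of a norm equation, and he
identifies it with a pairing of Kramer \cite{Kr} and with the flat pairing. He
leaves open the comparison with the flat pairing on the rest of the $p$-primary
part. For $n=p$ our map $\mu$ is, up to normalisation, the descent map studied in
\cite{Kr,Vo,Ul,Br}.

\section{Homogeneous spaces and flat duality}
\label{defns}

For a field $F$ we write $F_s$ for a separable closure, $G_F$ for $\Gal(F_s/F)$,
and $H^i(F,N)$ for Galois cohomology. If $N$ is torsion-free, then
$\delta_n:H^i(F,N/nN)\to H^{i+1}(F,N)$ denotes the connecting map. In this section
$m$ and $n$ are arbitrary.

Let $A$ be an abelian variety over $F$. The class in $H^1(F,A)$ of a torsor $C$
is that of $\sigma\mapsto\sigma Q-Q$ for $Q\in C(F_s)$. An $n$-covering is a torsor
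$C$ with a morphism $\pi:C\to A$ satisfying $\pi(P+Q)=nP+\pi(Q)$. These are
classified by $H^1_{\rm fl}(F,A[n])$. Over a global field $K$, those that are
everywhere locally soluble form the Selmer group $S^n(K,A)$. We identify
$\Pic^0(C_{F_s})$ with $A^\vee(F_s)$, and an elliptic curve with its dual by
$P\mapsto[(P)-(0)]$.

Let $\calP=F_s(C)^\times/F_s^\times$ be the group of principal divisors. The
sequence
\[ 0\to\calP\to\Div^0(C_{F_s})\to A^\vee(F_s)\to0 \]
gives a map $\partial:H^1(F,A^\vee)\to H^2(F,\calP)$. We say that
$b\in H^2(F,F_s(C)^\times)$ \emph{lifts} $\xi\in H^1(F,A^\vee)$ if its image in
$H^2(F,\calP)$ is $\partial\xi$. The following facts are standard; see
\cite[\S5.4]{CTS}. A lift belongs to $\Br(C)$ and is unique up to $\Br(F)$. It
exists if $C(F)\ne\emptyset$ or if $F$ is a global field. Up to a universal sign,
$b$ lifts $\xi$ precisely when the Leray spectral sequence sends $b$ to the image
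of $\xi$ in $H^1(F,\Pic(C_{F_s}))$. Lifting is compatible with restriction,
corestriction and pull-back.

For $\chi\in H^1(F,\Z/n\Z)$ and $f\in F(C)^\times$, let
$(\chi,f)=f\cup\delta_n\chi$ be the class of the cyclic algebra. Let $D$ be an
$F$-rational divisor of class $T\in A^\vee(F)$. Lifting $\chi$ to an integer
valued cochain shows that
\begin{equation}
\label{cyclic}
\text{if $\dv f=nD$, then $(\chi,f)$ lifts $\chi T$.}
\end{equation}

Now let $K$ be a global function field, $a\in S^m(K,A)$ and
$a'\in S^n(K,A^\vee)$. Let $C$ be the torsor of $a$, let $P_v\in C(K_v)$, and let
$b$ lift the image of $a'$ in $H^1(K,A^\vee)$. The homogeneous space definition
\cite[\S3.1]{PS} is
\[ \langle a,a'\rangle_{\rm CT}=\sum_v\inv_v b(P_v). \]
The class $b$ is constant over each $K_v$, so the terms do not depend on the
$P_v$. Almost all of them vanish.

For the second definition, let $U$ be an affine open subset of the curve with
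function field $K$, so small that $A$ extends to an abelian scheme $\calA$ and
both torsors extend over $U$. Flat cohomology with compact support \cite{DH} fits
in exact sequences
\[ \cdots\to\bigoplus_{v\notin U}H^{i-1}_{\rm fl}(K_v,-)
   \stackrel{\kappa}{\longrightarrow}H^i_c(U,-)\to H^i_{\rm fl}(U,-)\to\cdots. \]
We have $H^3(U,\Gm)=0$ and $H^3_c(U,\Gm)=\Q/\Z$, and here $\kappa$ is the sum of
the invariants \cite[II.2]{Mi}. The Poincar\'e biextension gives a pairing
\[ H^1_c(U,\calA)\times H^1(U,\calA^\vee)\to H^3_c(U,\Gm). \]
One defines $\langle a,a'\rangle_{\rm fl}$ by pairing any lift of the class of $a$
to $H^1_c(U,\calA)$ with the class of $a'$. The kernels of the resulting pairing
on the Shafarevich-Tate groups are the maximal divisible subgroups
\cite[II.5.6, III.9.5]{Mi}.

The proof of the next proposition follows an approach used over number fields by
Harari and Szamuely \cite{HS}.

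\begin{proposition}
\label{flat}
We have $\langle a,a'\rangle_{\rm fl}=\pm\langle a,a'\rangle_{\rm CT}$, with a sign
depending only on conventions.
\end{proposition}

\begin{proof}
Let $\calC$ be the extension of $C$ over $U$, and let
$0\to\calA\to\calE\to\Z\to0$ be the extension of sheaves whose fibre over $1$ is
$\calC$. Pairing with $a'$ is induced by a morphism $e:\calA\to\Gm[2]$ in the
derived category. Since $\Ext^3_U(\Z,\Gm)=H^3(U,\Gm)=0$, it extends to
$e':\calE\to\Gm[2]$. Applying $e'$ to the inclusion $\calC\subset\calE$, viewed as
an element of $\calE(\calC)$, gives a class $b\in\Br(\calC)$.

This inclusion maps the local-to-global spectral sequence for
$\Ext_U(\calE,\Gm)$ to the Leray spectral sequence for $\calC\to U$. For $i\ge1$
the sheaves ${\mathcal E}xt^i(\calE,\Gm)$ and ${\mathcal E}xt^i(\calA,\Gm)$ are
equal, and for $i=1$ the induced map is the inclusion
$\calA^\vee\subset\Pic_{\calC/U}$. Hence $b$ lifts $\pm a'$.

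The torsor $\calC$ with its trivialisations $P_v$, for $v\notin U$, defines a lift
$a_c\in H^1_c(U,\calA)$ of the class of $a$. The push-out of $\calC$ to $\calE$ is
trivialised by $\calC\subset\calE$, so $a_c$ has image $\pm\kappa((P_v)_v)$ in
$H^1_c(U,\calE)$. Therefore
\[ e(a_c)=\pm e'\big(\kappa((P_v)_v)\big)=\pm\kappa\big((b(P_v))_v\big)
   =\pm\sum_{v\notin U}\inv_v b(P_v). \]
For $v\in U$ the class $b(P_v)$ lies in the Brauer group of the valuation ring of
$K_v$, which is zero.
\end{proof}

\section{The Cassels pairing in characteristic $p$}
\label{Cas}

From now on all fields have characteristic $p$, and $n=p^r$ with $r\ge1$. We write
$W_r$ for Witt vectors of length $r$, $[x]$ for a Teichm\"uller representative,
$\phi$ for the Frobenius, and $\wp=\phi-1$. The exact sequence
\begin{equation}
\label{ASW}
0\to\Z/n\Z\to W_r(F_s)\stackrel{\wp}{\longrightarrow}W_r(F_s)\to0
\end{equation}
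attaches to $y\in W_r(F)$ the character $\chi_y:\sigma\mapsto\sigma\alpha-\alpha$,
where $\wp\alpha=y$. We put $[y,f)=(\chi_y,f)$. Note that $\chi_{\phi y}=\chi_y$,
and that $\Cor\chi_y=\chi_{\Tr y}$ in a finite separable extension. Traces and
corestrictions from an \'etale algebra are sums over its constituent fields.

If $F=k((t))$ is a local field and $u\in F^\times$, we write $[y,u)_F\in\Q/\Z$ for
the invariant of $[y,u)$. For a product of local fields we add up these invariants.
Let $y=(y_0,\dots,y_{r-1})$, and choose any lifts $\tilde y_i$ and $\tilde u$ in
the $p$-adic completion of $W(k)((t))$. The Schmid-Witt formula (\cite{Wi}, see
also \cite[\S4.3]{KW}) states that
\begin{equation}
\label{SW}
[y,u)_F=\frac1n\Tr_{W(k)/\Z_p}\Res\bigg(\sum_{i=0}^{r-1}p^i\,
\tilde y_i^{\,p^{r-1-i}}\,\frac{d\tilde u}{\tilde u}\bigg).
\end{equation}

Let $F$ be arbitrary again. Let $C$ be a torsor under $A$, and let
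$\pi:C'\to A^\vee$ be an $n$-covering. We choose a non-empty finite $G_F$-set $Z$
and the following Galois equivariant families, indexed by $z,z'\in Z$:
\begin{enumerate}
\item points $Q_z\in C'(F_s)$,
\item Witt vectors $\Lambda_z\in W_r(F_s)$ with $\sum_z\Lambda_z=1$,
\item divisors $D_z$ and $D_{z,z'}$ on $C_{F_s}$, of classes $\pi(Q_z)$ and
$Q_{z'}-Q_z$,
\item functions $f_{z,z'}\in F_s(C)^\times$ with
$\dv f_{z,z'}=nD_{z,z'}+D_z-D_{z'}$.
\end{enumerate}
Let $L$ be the \'etale algebra of $Z\times Z$. Then $f=(f_{z,z'})$ is a unit in
$L\otimes_FF(C)$. We define $M\in W_r(L)$ by
\[ M_{z,z'}=\Lambda_z\,(\Lambda_{z'}-\phi\Lambda_{z'}). \]

No equation has to be solved to make these choices. Take for $Z$ any non-empty
finite \'etale subscheme of $C\times C'$, such as a transverse linear section, and
write $z=(O_z,Q_z)$. For (ii), take $\lambda$ of trace $1$ in the algebra of $Z$.
Then $\Tr[\lambda]$ has first coordinate $1$, so we may put
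$\Lambda=[\lambda]/\Tr[\lambda]$. For (iii), take divisors on $A$ representing the
relevant fibres of the Poincar\'e bundle, and translate them by $O_z$. On an
elliptic curve this gives
\[ D_z=(O_z+\pi(Q_z))-(O_z),\qquad D_{z,z'}=(O_z+(Q_{z'}-Q_z))-(O_z). \]
The divisor in (iv) is principal, since $n(Q_{z'}-Q_z)=\pi(Q_{z'})-\pi(Q_z)$. So
$f_{z,z'}$ is found by linear algebra over the field of definition of $(z,z')$, or
on an elliptic curve by chords and tangents. Its scaling is arbitrary.

Finally, let $F=K$ be a global field, let $C$ and $C'$ represent $a\in S^m(K,A)$
and $a'\in S^n(K,A^\vee)$, and put $L_v=L\otimes_KK_v$. Choose $P_v\in C(K_v)$
outside the support of $\dv f$. We define
\[ \langle a,a'\rangle_{\rm Cas}=\sum_v[M,f(P_v))_{L_v}. \]
We shall see that the sum is finite and independent of all choices.

\section{The main identity}
\label{identity}

We keep the notation of Section~\ref{Cas}, over any field $F$ of
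characteristic~$p$.

\begin{theorem}
\label{idthm}
The class $\Cor_{L/F}[M,f)$ lifts the class $\xi\in H^1(F,A^\vee)$ of $C'$.
\end{theorem}

The proof rests on two lemmas. Let $N$ be a discrete $G_F$-module. By a
\emph{cocycle on $Z$} we mean an equivariant map $u:Z\times Z\to N$ with
$u_{z,z'}+u_{z',z''}=u_{z,z''}$. Fix $z_0\in Z$, and let $[u]\in H^1(F,N)$ be the
class of $\sigma\mapsto u_{z_0,\sigma z_0}$. The first lemma applies the averaging
proof of the additive Hilbert~90 to the Frobenius module of $N$, in the sense of
Katz and Fontaine \cite{Fo}.

\begin{lemma}
\label{average}
If $nN=0$ and $u$ is a cocycle on $Z$, then $[u]=\Cor_{L/F}(\chi_M\,u)$.
\end{lemma}

\begin{proof}
The ring $\Z/n\Z$ is self-injective, so~\eqref{ASW} splits as a sequence of
$\Z/n\Z$-modules. Tensoring with $N$ therefore gives an exact sequence of Galois
modules
\[ 0\to N\to W_r(F_s)\otimes N
   \stackrel{\wp\otimes1}{\longrightarrow}W_r(F_s)\otimes N\to0. \]
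Let $\delta$ be its connecting map. Put
$t_z=-\sum_{z'}\Lambda_{z'}\otimes u_{z,z'}$. Then $\sigma t_z=t_{\sigma z}$ and
\[ t_z-t_{z_0}=\sum_{z'}\Lambda_{z'}\otimes(u_{z_0,z'}-u_{z,z'})
   =1\otimes u_{z_0,z}. \]
So $\omega=(\wp\otimes1)t_z$ is independent of $z$ and Galois invariant, and
$\delta\omega=[u]$. Using $\sum_z\Lambda_z=1$ once more, we find
\[ \omega=\sum_z\Lambda_z\cdot(\wp\otimes1)t_z
   =\sum_{z,z'}M_{z,z'}\otimes u_{z,z'}. \]
The sum over each orbit in $Z\times Z$ is a corestriction in degree $0$, and
$\delta$ commutes with corestriction. Over the field of definition of $(z,z')$ we
have $\delta(M_{z,z'}\otimes u_{z,z'})=\chi_{M_{z,z'}}u_{z,z'}$.
\end{proof}

\begin{lemma}
\label{fcocycle}
The images $u_{z,z'}$ of the $f_{z,z'}$ in $\calP/n\calP$ form a cocycle on $Z$,
and $\delta_n[u]=\partial\xi$.
\end{lemma}

\begin{proof}
By (iv) we have
\[ \dv\big(f_{z,z'}f_{z',z''}/f_{z,z''}\big)=n(D_{z,z'}+D_{z',z''}-D_{z,z''}). \]
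The divisor in brackets on the right is principal by (iii), so $u$ is a cocycle.
Taking $(z,z',z'')=(z_0,\sigma z_0,\sigma\tau z_0)$ shows that $\delta_n[u]$ is
represented by the coboundary of $\sigma\mapsto D_{z_0,\sigma z_0}$. Since
$D_{z_0,\sigma z_0}$ has class $\sigma Q_{z_0}-Q_{z_0}$, this coboundary also
represents $\partial\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{idthm}]
Over each constituent field of $L$, the image of $[M,f)=f\cup\delta_n\chi_M$ in
the cohomology of $\calP$ is $\delta_n(\chi_Mu)$. By the two lemmas, the image of
$\Cor_{L/F}[M,f)$ is thus $\delta_n\Cor_{L/F}(\chi_Mu)=\delta_n[u]=\partial\xi$.
\end{proof}

The theorem cannot be extended to any $n$ that is not a power of $p$, since a lift
need not then exist.

\begin{proposition}
\label{sharp}
Let $\ell\ne p$ be a prime. Over some field $F$ of characteristic $p$ there are an
elliptic curve $E$, a torsor $C$ under $E$, and a class $\xi\in H^1(F,E)[\ell]$
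that has no lift to $\Br(C)$.
\end{proposition}

\begin{proof}
Let $F_0=\overline{\F}_p(t_1,t_2)$ and $F=F_0((s))$, and put
$\Gamma=\Gal(F^{\rm nr}/F)=G_{F_0}$. Let $\chi_i\in H^1(\Gamma,\Z/\ell\Z)$ be the
Kummer character of $t_i$. Then $\chi_1\cup\chi_2$ is non-zero in
$H^2(\Gamma,\Q_\ell/\Z_\ell)\cong\Br(F_0)[\ell^\infty]$, so
$\delta_\ell(\chi_1\cup\chi_2)\ne0$ in $H^3(\Gamma,\Z)$. Let $E$ be the Tate curve
$\Gm/s^{\ell\Z}$, and let $T\in E(F)[\ell]$ be the image of $s$. Take $C$ of class
$\chi_1T$, and $\xi=\chi_2T$.

Let $N\subset F(E)^\times$ consist of the functions with divisor supported on
$\langle T\rangle$, and put $N_0=N/F^\times\subset\calP$. Then $N$ is a Galois
submodule of $F_s(C)^\times$, on which $\sigma$ acts as translation by
$\pm\chi_1(\sigma)T$. Let $\vartheta$ be the theta function with simple zeroes at
$s^{\ell\Z}$ and $\vartheta(s^\ell x)=-x^{-1}\vartheta(x)$. The functions
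\[ g(x)=\frac{\vartheta(x/s)^\ell}{x\,\vartheta(x)^\ell},\qquad
   h(x)=\frac{\vartheta(x)^2}{\vartheta(sx)\,\vartheta(x/s)} \]
belong to $N$. They satisfy $\dv g=\ell(T)-\ell(0)$ and
$g(sx)=s^{-1}g(x)h(x)^\ell$. So the image $\bar g$ of $g$ in $N_0/\ell N_0$ is
invariant, and its coboundary in $H^1(\Gamma,F^\times/(F^\times)^\ell)$ has
valuation $\pm\chi_1$.

The class $\partial\xi$ is the image of
$\delta_\ell(\chi_2\bar g)\in H^2(\Gamma,N_0)$. The obstruction to lifting it
therefore comes from a class in $H^3(\Gamma,F^\times)[\ell]$ with valuation
$\pm\delta_\ell(\chi_1\cup\chi_2)\ne0$. This class remains non-zero in
$H^3(\Gamma,(F^{\rm nr})^\times)$, because the valuation extends to $F^{\rm nr}$.
The kernel of inflation from this group to $H^3(F,F_s^\times)$ is a subquotient of
$\Br(F^{\rm nr})$, which is $p$-primary. So the obstruction is non-zero.
\end{proof}

\section{The local pairing on an elliptic curve}
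\label{local}

In this section $[F:F^p]=p$. This holds for local and global fields and for their
separable algebraic extensions. We first set up a logarithmic derivative with
values in Witt vectors. It is a version of the one in the work of Coleman
\cite{Co} and Fontaine \cite{Fo}; see also \cite{SV}. We give proofs since our
parameter $q$ need not be a uniformiser.

Fix $q\in F\setminus F^p$. By Cohen's theorem \cite[IX, \S2]{Bo}, there is a unique
subring $\OO=\OO(F)$ of $W_r(F)$ that contains $[q]$ and on which the first
coordinate induces an isomorphism $\OO/p\OO\cong F$. The inverse limit $\Ohat$ of
these rings over $r$ is a complete discrete valuation ring with uniformiser $p$,
and $\Ohat/n\Ohat=\OO$. If $y=(y_0,\dots,y_{r-1})\in W_r(F)$ and
$\tilde y_i\in\OO$ lifts $y_i$, then
\begin{equation}
\label{ghost}
\phi^{r-1}(y)=\sum_ip^i[y_i]^{p^{r-1-i}}=\sum_ip^i\,\tilde y_i^{\,p^{r-1-i}}.
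\end{equation}
The second equality holds because the first $k+1$ coordinates of the $p^k$th power
of a Witt vector depend only on its first coordinate. Thus $\OO$ contains
$\phi^{r-1}W_r(F)$. This subring and $[q]$ generate $\OO$, since they do so modulo
$p$. In particular $\OO$ and $\Ohat$ are stable under $\phi$.

Filtering by powers of $p$ shows that $\OO(F_s)^{G_F}=\OO(F)$, that $\wp$ is
surjective on $\OO(F_s)$, and that each $x\in\Ohat$ is uniquely of the form
$\sum_{i=0}^{p-1}\phi(c_i)[q]^i$ with $c_i\in\Ohat$. Put $\psi(x)=c_0$, so that
$\psi(\phi(c)x)=c\,\psi(x)$. Iterating the decomposition gives a $\Z/n\Z$-grading
$\OO=\bigoplus_{i=0}^{n-1}\phi^r(\OO)[q]^i$. Multiplication by the degree is a
derivation $\theta$ with $\theta[q]=[q]$. It is the only one, since a derivation of
$F$ that kills $q$ is zero. In the limit we obtain a derivation $\theta$ of $\Ohat$
satisfying
\[ \theta\big(\phi(c)[q]^i\big)=\phi(ic+p\,\theta c)[q]^i. \]
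Hence $\theta\phi=p\phi\theta$ and $\psi\theta=p\theta\psi$, and $\theta$ maps
$\ker\psi$ onto itself. For $u\in F^\times$ with lift $\tilde u\in\Ohat$ we put
\[ \beta(u)=\psi^r(\theta\tilde u/\tilde u)\bmod n\ \in\ \OO. \]
All these constructions commute with separable algebraic extension and with
completion of a global field.

\begin{lemma}
\label{beta}
The map $\beta$ is a well-defined isomorphism from $F^\times/(F^\times)^n$ onto
$\{x\in\OO:\psi x=x\}$, and $\beta(q)=1$. Replacing $q$ by $q^ch^n$, with
$h\in F^\times$ and $c$ prime to $p$, leaves $\OO$ and $\psi$ unchanged and
multiplies $\beta$ by $c^{-1}$.
\end{lemma}

\begin{proof}
For $x\in1+p\Ohat$ we have $\theta x/x=\theta\log x\in p\,\theta(\Ohat)$. Since
$\psi^r\theta=n\theta\psi^r$, the value $\beta(u)$ does not depend on $\tilde u$,
and $\beta$ is a homomorphism. Put $w=\theta\tilde u/\tilde u$. Taking
$x=\phi(\tilde u)/\tilde u^p$ and dividing by $p$ gives
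$\phi w-w\in\theta(\Ohat)$. Hence $w-\psi w\in p\,\theta(\Ohat)$. It follows that
$\psi\beta(u)=\beta(u)$, and that $\beta(u)$ reduces modulo $p$ to $(du/u)/(dq/q)$.

In particular $\beta(u)$ is a unit if $u\notin F^p$, and this implies injectivity.
Modulo $p$, the map $x\,dq/q\mapsto\psi(x)\,dq/q$ is the Cartier operator, whose
fixed forms are the $du/u$ \cite[\S9.2]{GS}. So if $\psi$ fixes $p^ix\in\OO$ with
$i<r$, then $p^ix\equiv\beta(u^{p^i})\pmod{p^{i+1}}$ for some $u$. Surjectivity
follows by successive approximation.

By~\eqref{ghost}, the element $[h]^n=\phi^r[h]=\tilde h^n$ is a unit of
$\phi(\OO)$ killed by $\theta$. So $[q^ch^n]\in\OO$, and $\OO$ is unchanged. The
summands $\phi(\OO)[q]^i$ with $0<i<p$ are permuted, so $\psi$ is unchanged on
$\OO$. By uniqueness, $\theta$ becomes $c^{-1}\theta$ on $\OO$.
\end{proof}

\begin{lemma}
\label{symbol}
Let $F$ be a local field, $y\in\OO$ and $u\in F^\times$. Then
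$[y,u)_F=[y\beta(u),q)_F$. If $\psi y=0$, then $[y,q)_F=0$.
\end{lemma}

\begin{proof}
Write $F=k((t))$. By the uniqueness of Cohen rings, we may identify $\Ohat$ with
the $p$-adic completion of $W(k)((t))$, compatibly with the maps to $F$. The
uniqueness of $\theta$ then gives $dx=\theta(x)\,d[q]/[q]$. So the map
\[ \rho:\Ohat\to\Z_p,\qquad\rho(x)=\Tr_{W(k)/\Z_p}\Res\big(x\,d[q]/[q]\big), \]
kills $\theta(\Ohat)$. If $\psi x=0$, then $x=\theta x'$ for some $x'$, and
$p^i\phi^ix=\theta\phi^ix'$. Hence $\rho(\phi^ix)=0$ for all $i\ge0$. For arbitrary
$x$ we have
\[ x-\phi^r\psi^rx=\sum_{i=0}^{r-1}\phi^i(1-\phi\psi)\psi^ix, \]
and $\psi(1-\phi\psi)=0$, so $\rho(x)=\rho(\phi^r\psi^rx)$. Now \eqref{SW} and
\eqref{ghost} give
\[ [y,u)_F=[\phi y,u)_F=\tfrac1n\rho\big(\phi^r(y)\,\theta\tilde u/\tilde u\big)
   =\tfrac1n\rho\big(\phi^r(y\beta(u))\big). \]
Both claims follow, since $\beta(q)=1$ and each element of $\OO$ killed by $\psi$
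lifts to an element of $\Ohat$ killed by $\psi$.
\end{proof}

Let $E$ be an elliptic curve over $F$ with $j(E)\notin F^p$. Then $E$ is ordinary.
Also $E(F_s)[p]=0$: otherwise $E$ would be the Frobenius twist of its quotient by
a point of order $p$, and $j(E)$ would lie in $F_s^p\cap F=F^p$. Let
$\Phi:E\to E'$ be the Frobenius isogeny of degree $n$. Its dual $\Phihat$ is
separable, with kernel generated by a point $T\in E'(F_s)$ of order $n$.

Let $g$ be a function on $E'$, defined over $F(T)$, with divisor $n(T)-n(0)$ and
leading coefficient $1$ at $0$. For $Q\in E'(F_s)$ let $\tau(Q)$ be the leading
coefficient of $g$ at $Q$, which is well-defined modulo $n$th powers. This is the
usual formula for the connecting map of $\Phi$, when $\ker\Phi$ is identified with
the group scheme of $n$th roots of unity by means of $T$. Since $E$ is smooth we
have $H^1_{\rm fl}(F_s,E)=0$, and so
\begin{equation}
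\label{tau}
\tau:E'(F_s)/\Phi E(F_s)\stackrel{\sim}{\longrightarrow}F_s^\times/(F_s^\times)^n.
\end{equation}
We take $q\in F(T)^\times$ to represent $\tau(T)$. It is not a $p$th power in
$F_s$, for otherwise $(n/p)T$ would lie in $\Phi E(F_s)$, and $E(F_s)$ would have a
point of order $p$. So we may form $\OO(F_s)$ and $\beta$ with this $q$. For
$P\in E(F_s)$ we choose $Q\in E'(F_s)$ with $\Phihat Q=P$, and define
\[ \mu(P)=\wp\big(\beta(\tau(Q))\big)\in W_r(F_s). \]

\begin{lemma}
\label{mu}
The map $\mu$ is an isomorphism from $E(F_s)/nE(F_s)$ onto the kernel of $\psi$ on
$\OO(F_s)$, and it commutes with $G_{F(T)}$. It makes $E(F_s)/nE(F_s)$ a module
over $W_r(F_s^n)$, on which $G_F$ acts semilinearly.
\end{lemma}

\begin{proof}
Since $\Phihat\Phi=n$, the map $P\mapsto\beta(\tau(Q))$ identifies $E(F_s)/nE(F_s)$
with $\ker(\psi-1)/(\Z/n\Z)$, by~\eqref{tau} and Lemma~\ref{beta}. The map $\wp$ is
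surjective on $\OO(F_s)$ with kernel $\Z/n\Z$, and $\psi\wp=1-\psi$. So it takes
this quotient isomorphically onto $\ker\psi$. The latter is a module over
$\phi(\OO(F_s))$, which contains $W_r(F_s^n)$.

By Lemma~\ref{beta}, $\mu=\mu_T$ does not depend on the representative $q$.
Replacing $T$ by $cT$ replaces $\tau$ by $\tau^c$ and $q$ by $q^{c^2}$, so
$\mu_{cT}=c^{-1}\mu_T$. Thus the module structure does not depend on $T$. The
remaining claims follow from $\sigma\mu_T(P)=\mu_{\sigma T}(\sigma P)$.
\end{proof}

Because $E(F_s)[n]=0$, restriction to $F_s$ identifies $H^1_{\rm fl}(F,E[n])$ with
\[ H(F)=\big(E(F_s)/nE(F_s)\big)^{G_F}. \]
We normalise the sign so that a covering $\pi:C'\to E$ corresponds to $\pi(Q)$ for
any $Q\in C'(F_s)$. If $\eta\in H(F)$ is represented by $R\in E(F_s)$, then its
class $\bar\eta\in H^1(F,E)$ is represented by the cocycle $S_\sigma$ with
$nS_\sigma=\sigma R-R$.

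For a finite separable extension $L/F$, we call $\Lambda\in W_r(L^n)$ a
\emph{weight} if $\Tr_{L/F}\Lambda=1$. One is obtained by applying $\phi^r$ to any
Witt vector of trace $1$. By Lemma~\ref{mu}, $\Lambda\eta\in H(L)$ has trace
$\eta$, so
\begin{equation}
\label{cor}
\bar\eta=\Cor_{L/F}\big(\overline{\Lambda\eta}\big).
\end{equation}

Let $F$ now be a local field. The Tate pairing of $P\in E(F)$ and
$\xi\in H^1(F,E)$ is $\langle P,\xi\rangle_F=\inv(b(P)-b(0))$, where $b\in\Br(E)$
lifts $\xi$.

\begin{theorem}
\label{localthm}
Let $L$ be a finite separable extension of $F$ containing $F(T)$, and let $\Lambda$
be a weight for $L/F$. For all $P\in E(F)$ and $\eta\in H(F)$ we have
\[ \langle P,\bar\eta\rangle_F=[\Lambda\,\mu(P)\mu(\eta),q)_L. \]
\end{theorem}

\begin{proof}
Suppose first that $L=F$ and that $P=\Phihat Q$ with $Q\in E'(F)$. Represent $\eta$
by $R=\Phihat R'$ with $R'\in E'(F_s)$. From $\sigma R-R=\Phihat\Phi S_\sigma$ we
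get
\[ \sigma R'-R'=\Phi S_\sigma+\chi(\sigma)T \]
for some $\chi(\sigma)\in\Z/n\Z$. Applying $\beta\circ\tau$ gives
$\sigma\alpha-\alpha=\chi(\sigma)$, where $\alpha=\beta(\tau(R'))$. Since
$\wp\alpha=\mu(\eta)$, we have $\chi=\chi_{\mu(\eta)}$. The displayed equation also
shows that $\Phi\bar\eta=-\chi T$ in $H^1(F,E')$.

If $b$ lifts $\bar\eta$, then $\Phihat^*b$ lifts $\Phi\bar\eta$. By~\eqref{cyclic}
it differs from $-(\chi,g)$ by a constant. Put $x=\beta(\tau(Q))$. Evaluating at
$Q$ and $0$, and using Lemma~\ref{symbol}, we obtain
\[ \langle P,\bar\eta\rangle_F=-[\mu(\eta),\tau(Q))_F=-[x\,\mu(\eta),q)_F. \]
We have $\psi(\phi(x)\mu(\eta))=x\,\psi(\mu(\eta))=0$, so the same lemma gives
$[\phi(x)\mu(\eta),q)_F=0$. As $\phi(x)-x=\mu(P)$, this proves the special case.

In general, choose a finite separable extension $L'/L$ with $P\in\Phihat E'(L')$,
and a weight $\Lambda'$ for $L'/L$. Then $\Lambda\Lambda'$ is a weight for $L'/F$.
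Corestriction preserves invariants, so~\eqref{cor} and the special case give
\[ \langle P,\bar\eta\rangle_F
   =\langle P,\overline{\Lambda\Lambda'\eta}\rangle_{L'}
   =[\Lambda\Lambda'\mu(P)\mu(\eta),q)_{L'}=[\Lambda\,\mu(P)\mu(\eta),q)_L.
   \qedhere \]
\end{proof}

\begin{corollary}
\label{cupcor}
The cup product of $\eta,\eta'\in H^1_{\rm fl}(F,E[n])$ induced by the Weil pairing
has invariant $\pm[\Lambda\,\mu(\eta)\mu(\eta'),q)_L$, with a sign depending only
on conventions.
\end{corollary}

\begin{proof}
Choose a finite separable $L'/L$ over which $\eta$ comes from a point
$P\in E(L')$, and a weight $\Lambda'$ for $L'/L$. Then
$\eta\cup\eta'=\Cor_{L'/F}(\eta\cup\Lambda\Lambda'\eta')$. Up to sign, cup product
with the class of $P$ is the Tate pairing with $P$. Apply Theorem~\ref{localthm}
over $L'$, and take the trace to $L$.
\end{proof}

\begin{Remark}
Let $n=2$ and $E:y^2+xy=x^3+a_2x^2+a_6$ with $a_6\notin F^2$. Then $T$ is rational,
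$g$ is the first coordinate $X$ on $E'$, and we may take $q=a_6$, so that
$\theta=a_6\,d/da_6$. The isogeny $\Phihat$ is given by $x=X+a_6/X$. Hence
$\theta X/X=\theta x/x+a_6/(xX)$, and
\[ \mu(x,y)=\Big(\frac{\theta x}{x}\Big)^2+\frac{\theta x}{x}+\frac{a_6}{x^2}. \]
The Hilbert symbol of \cite{FSS} is replaced by
$\frac12\Tr_{k/\F_2}\Res\big(\mu(\eta)\mu(\eta')\,da_6/a_6\big)$.
\end{Remark}

\section{The main theorem}
\label{mainsection}

\begin{theorem}
\label{mainthm}
Let $A$ be an abelian variety over a global field $K$ of characteristic $p$. Let
$m\ge2$, let $n$ be a power of $p$, and let $a\in S^m(K,A)$ and
$a'\in S^n(K,A^\vee)$.
\begin{enumerate}
\item For all choices made in Section~\ref{Cas}, we have
\[ \langle a,a'\rangle_{\rm Cas}=\langle a,a'\rangle_{\rm CT}
   =\pm\langle a,a'\rangle_{\rm fl}. \]
\item Suppose that $A=E$ is an elliptic curve with $j(E)\notin K^p$. Let $L/K$ be a
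finite separable extension containing $K(T)$, over which the torsor $C$ of $a$ has
a point $O$. Let $\Lambda$ be a weight for $L/K$. Then for any $P_v\in C(K_v)$ we
have
\[ \langle a,a'\rangle_{\rm CT}=\sum_v[\Lambda\,\mu(P_v-O)\,\mu(a'),q)_{L_v}. \]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Theorem~\ref{idthm} we may take $b=\Cor_{L/K}[M,f)$ in the definition of
$\langle a,a'\rangle_{\rm CT}$. Corestriction commutes with evaluation and
preserves local invariants, so $\inv_vb(P_v)=[M,f(P_v))_{L_v}$. The second equality
is Proposition~\ref{flat}.

(ii) Identify $C_L$ with $E_L$ by $P\mapsto P-O$. Let $b'\in\Br(C_L)$ be the lift of
$\overline{\Lambda a'}$ with $b'(O)=0$. By~\eqref{cor} we may take
$b=\Cor_{L/K}b'$. Then
\[ \inv_vb(P_v)=\sum_{w\mid v}\inv_wb'(P_v)
   =\sum_{w\mid v}\langle P_v-O,\overline{\Lambda a'}\rangle_{L_w}, \]
and we apply Theorem~\ref{localthm} over each $L_w$, with weight $1$.
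\end{proof}

By the duality theorem quoted in Section~\ref{defns}, it follows that $a$ is in the
image of $S^{mn}(K,A)$ if and only if $\langle a,a'\rangle_{\rm Cas}=0$ for every
$a'\in S^n(K,A^\vee)$. So the pairing has the same use in descent as that of
Cassels.

\begin{Remark}
For $n=p$, let $\omega=\Tr_{L/K}(M\,df/f)\in\Omega^1_{K(C)/\F_p}$, and let $k_v$ be
the residue field at $v$. Residues commute with traces, so by~\eqref{SW} part (i)
reads
\[ \langle a,a'\rangle_{\rm CT}=\frac1p\sum_v\Tr_{k_v/\F_p}\Res_v(P_v^*\omega). \]
\end{Remark}

\begin{Remark}
In (i), a place $v$ contributes nothing if $C$ has good reduction, $L$ is
unramified, $M$ has integral coordinates, and $f$ is a unit at the generic points
of the reduction. Indeed, $b$ is constant over $K_v$ and killed by $n$, so we may
test its vanishing over a large unramified extension of degree prime to $p$. There
Hensel's lemma provides a point at which $f$ is a unit, and the symbol of an
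unramified character with a unit is zero.
\end{Remark}

\begin{Remark}
For elliptic curves in odd characteristic, Cassels' own definition computes the
pairing on $S^m\times S^2$. Indeed, each $P\in E[2]$ is the sum of those
$T\in E[2]$ with $e_2(P,T)=-1$. So $a'=\sum_j\Cor(\chi_jT_j)$, where $T_j$ runs over
orbit representatives in $E[2]\setminus0$ and $\chi_j$ is the quadratic character
$e_2(a',T_j)$. By~\eqref{cyclic}, $\sum_j\Cor(\chi_j,f_j)$ lifts $a'$, where the
$f_j$ are the functions of \cite[\S3]{FSS}; compare \cite{CV}. Together with the
case $n=p=2$ of Theorem~\ref{mainthm}, this extends the identity
$\langle~,~\rangle_{\rm Cas}=\langle~,~\rangle_{\rm CT}$ of \cite{FSS} to all global
fields. We give no formula for $n>2$ prime to $p$.
\end{Remark}

\end{document}
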